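\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ex{\mathbf{E}}
\newcommand\Prob{\mathbf{P}}
\newcommand\om{\bm{\omega}}
\newcommand\hh{\mathbf{h}}

\begin{document}
\title[Uniform sets with few progressions]{Gowers-uniform sets with few progressions from pairwise independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shao's theorem that, for every $s\geq2$, a sparse subset of $\Z/N\Z$ can be $U^s$-uniform and yet contain a vanishing fraction of the expected number of three-term arithmetic progressions. We recover the full quantitative statement. The proof rests on the pairwise independence of the values of a random affine map, and needs neither Fourier analysis nor a passage to the torus.
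\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Szemer\'edi \cite{Sze} and Varnavides \cite{Var}, a dense subset of $G=\Z/N\Z$, with $N$ a large prime, contains a positive proportion of all $k$-term arithmetic progressions ($k$-APs). Gowers \cite{Gow} showed that the proportion is close to that of a random set whenever the set is uniform in the $U^{k-1}$-norm. For $f:G\to\R$ and $s\geq2$, the quantities relevant to us are
$$
\Lambda_3(f)=\E_{x,d\in G}f(x)f(x+d)f(x+2d),\qquad
\|f\|_{U^s}^{2^s}=\E_{x\in G,\,\hh\in G^s}\prod_{\om\in\{0,1\}^s}f(x+\om\cdot\hh).
$$
We use two standard facts (see \cite[Section~5]{GT}): $\|\cdot\|_{U^s}$ is a norm, and $|\E f|\leq\|f\|_{U^s}$.

For a sparse set $A\subset G$ one works with $\nu_A=(N/|A|)1_A$. The relative Szemer\'edi theorems of Green and Tao \cite{GT} and of Conlon, Fox and Zhao \cite{CFZ} find many progressions in dense subsets of $A$, provided that $\nu_A$ is suitably pseudorandom. Gowers and Green asked whether it is enough to assume $\|\nu_A-1\|_{U^s}=o(1)$ for a large $s$; see \cite{GowTr} and \cite[Section~7]{CFZ}. Shao \cite{Shao} recently proved that this hypothesis does not even give many $3$-APs in $A$ itself. Our purpose is to give a simpler proof of that result.

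\begin{theorem}\label{thm:main}
For every integer $s\geq2$ there is $c=c(s)>0$ such that the following holds for all primes $N$ that are large enough in terms of $s$. For every $\eps\in(0,1/2)$, some nonempty $A\subset\Z/N\Z$ satisfies
$$
\|\nu_A-1\|_{U^s}^{2^s}\leq\eps,\qquad \Lambda_3(\nu_A)\leq4\exp\big(-c(\eps\log N)^{1/2}\big).
$$
\end{theorem}

This contains \cite[Theorem~1.1]{Shao}, which is stated for $\eps>(\log N)^{-1/2}$ and with $O_s(\eps)$ in the first bound. Neither difference is significant.

The same phenomenon occurs for graphs. Sah, Sawhney, Tidor and Zhao \cite{SSTZ} showed that suitable tensor powers of complete graphs have too few triangles, although they have the expected density of every fixed triangle-free graph. For $s=2$, Bennett and Bohman \cite{BB} found uniform subsets of $\Z/N\Z$ with no nontrivial $3$-AP at all. Section~\ref{sec:related} comments on this stronger property and extends Theorem~\ref{thm:main} to $\F_p^n$.

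\subsection*{Proof ideas}

The underlying mechanism is Shao's. Removing a progression of density $\eta$ from $G$ lowers the normalized $3$-AP count by about $\eta^2$, but moves the normalized cube counts by only $O_s(\eta^3)$. One repeats this $m$ times, with $m\eta^2$ large and $m\eta^3$ small. The inclusion--exclusion computations behind these two estimates, and the sizes of $\eta$ and $m$, are also taken from \cite{Shao}.

Most of the work in \cite{Shao} goes into justifying the repetition. The sets removed there are random dilates of an interval. A modeling lemma \cite[Lemma~3.1]{Shao} compares the resulting counts with integrals over a torus, by means of a multilinear Fourier expansion, the $\ell^1$ bound for the Fourier coefficients of an interval, and a discretization of the integrals. Two further applications of that lemma control the size of the set.

We translate each dilate at random as well. Any two points are then removed \emph{exactly} independently, and this makes the modeling lemma unnecessary. A $3$-AP is determined by its endpoints, so its chance of surviving can be bounded directly. For cubes we need to know that three typical points are removed together with probability $O(\eta^3)$, and a short variance calculation shows that this is true of every pairwise independent random set. These estimates occupy Section~\ref{sec:one}. In Section~\ref{sec:proof} we raise them to the $m$-th power. The size of the set needs no separate argument, because the $U^s$-norm controls the mean.

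Affine maps are a classical source of pairwise independence; see Carter and Wegman \cite{CW}. The principle that pairwise independence forces the independence of almost all tuples appears in work of Sun \cite{Sun}. The third-moment estimate in Lemma~\ref{lem:triples} is essentially the one by which Petridis \cite[Section~3]{Pet} counts collinear triples, starting from a lemma of Bourgain, Katz and Tao \cite{BKT}. No result from these papers is needed below.

\section{Estimates for one random deletion}\label{sec:one}

Let $N$ be an odd prime, and let $I=\{0,1,\ldots,L-1\}\subset G$ have density $\eta=L/N\in(0,1/4]$. Choose $(a,b)\in G^2$ uniformly at random, and put
$$
R=\{x\in G:ax+b\in I\},\qquad w=(1-\eta)^{-1}1_{G\setminus R}.
$$
We write $\Prob$ and $\Ex$ for probability and expectation over random sets, keeping $\E$ for averages over $G$. If $x\neq y$, then $(ax+b,ay+b)$ is uniform on $G^2$. Hence the events $\{x\in R\}$ are pairwise independent, each of probability $\eta$. Set
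$$
\tau(x,y,z)=\Prob(x,y,z\in R).
$$

\begin{lemma}\label{lem:triples}
The proportion of triples $(x,y,z)\in G^3$ with $\tau(x,y,z)>2\eta^3$ is at most $3\eta^{-6}/N$.
\end{lemma}

\begin{proof}
Let $R'$ be an independent copy of $R$, and let $X=|R\cap R'|/N$. This is an average of $N$ pairwise independent indicators, so it has mean $\mu=\eta^2$ and variance at most $1/N$. Since $0\leq X\leq1$, Taylor's theorem gives $X^3\leq\mu^3+3\mu^2(X-\mu)+3(X-\mu)^2$. Therefore
$$
\E_{x,y,z}\tau(x,y,z)^2=\E_{x,y,z}\Prob(x,y,z\in R\cap R')=\Ex X^3\leq\eta^6+3/N.
$$
Also $\E\tau=\Ex(|R|/N)^3\geq\eta^3$ by convexity. Together these give $\E(\tau-\eta^3)^2\leq3/N$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cubes}
Let $s\geq2$. For all but a proportion $O_s(\eta^{-6}/N)$ of the pairs $(x,\hh)\in G\times G^s$,
$$
\Ex\prod_{\om\in B}w(x+\om\cdot\hh)=1+O_s(\eta^3)\qquad\text{for every }B\subset\{0,1\}^s.
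$$
\end{lemma}

\begin{proof}
No three points of $\{0,1\}^s$ are collinear, over any field. Thus any three of the forms $x+\om\cdot\hh$ are linearly independent, and their values are uniform on $G^3$. By Lemma~\ref{lem:triples}, after discarding a proportion $O_s(\eta^{-6}/N)$ of the pairs $(x,\hh)$, we have $\tau\leq2\eta^3$ on every triple of vertices $x+\om\cdot\hh$ with distinct indices $\om$. The vertices are then distinct, since a triple with a repeated entry has $\tau\geq\eta^2$. By pairwise independence and the Bonferroni inequalities, $R$ misses $k$ given vertices with probability
$$
1-k\eta+\binom k2\eta^2+O_s(\eta^3)=(1-\eta)^k+O_s(\eta^3).
$$
Take $k=|B|$ and divide by $(1-\eta)^k$.
\end{proof}

\begin{lemma}\label{lem:aps}
If $x,d\in G$ and $d\neq0$, then $\Ex\,w(x)w(x+d)w(x+2d)\leq1-\eta^2/4$.
\end{lemma}

\begin{proof}
The pair $(u,v)=(ax+b,a(x+2d)+b)$ is uniform on $G^2$, and $a(x+d)+b=(u+v)/2$. At least half of the pairs in $I^2$ consist of two integers of the same parity, and so have their midpoint in $I$. Hence $\tau=\tau(x,x+d,x+2d)\geq\eta^2/2$. The probability that $R$ misses all three terms is therefore
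$$
1-3\eta+3\eta^2-\tau=(1-\eta)^3+\eta^3-\tau\leq(1-\eta)^3-\eta^2/4.
$$
Divide by $(1-\eta)^3$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $0<c\leq2^{-s}/20$ be a constant, to be chosen in terms of $s$. Implied constants do not depend on $c$, and $N$ is large in terms of $s$ and $c$. Put $T=(\eps\log N)^{1/2}$. If $T\leq1$ then $A=G$ works, so assume $T>1$. Choose integers $L$ and $m$ such that $\eta=L/N$ satisfies
\begin{equation}\label{eq:choice}
T/\log N\leq\eta\leq2T/\log N,\qquad 4c\log N\leq m\eta\leq5c\log N.
\end{equation}
Then $\eta\leq1/4$, both $\eta$ and $\eps$ exceed $1/\log N$, and
$$
m\eta^3\leq20c\eps\leq1,\qquad m\eta^2/4\geq cT.
$$
Take independent copies $R_1,\ldots,R_m$ of $R$, with corresponding functions $w_1,\ldots,w_m$, and define
$$
A=G\setminus(R_1\cup\cdots\cup R_m),\qquad f=w_1\cdots w_m=(1-\eta)^{-m}1_A.
$$
Since $0\leq f\leq e^{2m\eta}\leq N^{10c}$, any product of at most $2^s$ values of $f$ lies in $[0,N^{1/2}]$.

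\subsection*{Gowers uniformity}

Let $B\subset\{0,1\}^s$. If $(x,\hh)$ is not one of the exceptions in Lemma~\ref{lem:cubes}, the independence of the $w_i$ gives
$$
\Ex\prod_{\om\in B}f(x+\om\cdot\hh)=\big(1+O_s(\eta^3)\big)^m=1+O_s(c\eps).
$$
The exceptions alter the average over $(x,\hh)$ by $O_s(\eta^{-6}N^{-1/2})$, which is also $O_s(c\eps)$ because $\eta,\eps>1/\log N$. Multiplying out the definition of the norm, we obtain
$$
\Ex\|f-1\|_{U^s}^{2^s}=\sum_{B\subset\{0,1\}^s}(-1)^{|B|}\big(1+O_s(c\eps)\big)=O_s(c\eps).
$$
Now fix $c=c(s)$ so small that, by Markov's inequality,
\begin{equation}\label{eq:uniform}
\|f-1\|_{U^s}\leq\tfrac15\eps^{1/2^s}
\end{equation}
fails with probability less than $1/4$.

\subsection*{The progression count}

Using Lemma~\ref{lem:aps} and independence for $d\neq0$, and the bound $N^{1/2}$ for $d=0$, we get
$$
\Ex\Lambda_3(f)\leq(1-\eta^2/4)^m+N^{-1/2}\leq e^{-cT}+N^{-1/2}\leq\tfrac32e^{-cT},
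$$
where the last step uses $T\leq(\log N)^{1/2}$. Hence
\begin{equation}\label{eq:few}
\Lambda_3(f)\leq2e^{-cT}
\end{equation}
fails with probability at most $3/4$.

\subsection*{Conclusion of proof}

Take an outcome satisfying \eqref{eq:uniform} and \eqref{eq:few}, and let $M=\E f$. Then $|M-1|\leq\|f-1\|_{U^s}\leq1/5$. In particular $A$ is nonempty, and $\nu_A=f/M$ satisfies
$$
\|\nu_A-1\|_{U^s}\leq\frac{2\|f-1\|_{U^s}}{M}\leq\eps^{1/2^s},\qquad
\Lambda_3(\nu_A)\leq\Big(\frac54\Big)^3\cdot2e^{-cT}\leq4e^{-cT}.
$$
This proves the theorem.\qed

\section{Related questions}\label{sec:related}

Theorem~\ref{thm:main} also holds in $G=\F_p^n$ for every odd prime $p$, once $N=p^n$ is large in terms of $s$. Indeed, the proof used only three things: $G$ is a field of odd order, the density of $I$ satisfies \eqref{eq:choice}, and at least half of the pairs in $I^2$ have their midpoint in $I$. Identify $\F_p^n$ additively with the field of order $N$. Put $K=NT/\log N$, choose $0\leq j<n$ with $p^j\leq K<p^{j+1}$, and take
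$$
I=\F_p^{\,j}\times\{0,1,\ldots,\lceil K/p^j\rceil-1\}\times\{0\}^{n-j-1}.
$$
Then $K\leq|I|\leq2K$, and the parity argument of Lemma~\ref{lem:aps} applies in coordinate $j+1$.

Shao \cite[Section~4]{Shao} asks whether, for some $s$, the condition $\|\nu_A-1\|_{U^s}=o(1)$ forces $A$ to contain at least one nontrivial $3$-AP, and deduces from the cap-set bound that $s=5$ does so in $\F_3^n$. In that group, then, uniformity of high order guarantees that progressions exist, but no fixed order guarantees a positive fraction of the expected number. Our argument does not decide the existence question in $\Z/N\Z$.

\end{document}
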